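\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{IC}
\newcommand{\BM}{H^{\mathrm{BM}}}
\providecommand{\sslash}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Jac}{Jac}
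\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\taut}{taut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title[Universal character varieties and the dual Coxeter number]{Cohomology of universal character varieties and the dual Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group. We compute the intersection cohomology of every component of the universal $G$-character variety over $\M_g$ in degrees below $4(g-1)(h^\vee-1)-2$, where $h^\vee$ is the dual Coxeter number. We also show that the Leray--Serre spectral sequence of the projection to $\M_g$ degenerates in all degrees. This extends theorems of Banerjee, Jackson, Larsen, Payne, and Zhong from $\PGL_n$ to all $G$, and roughly doubles their range. For simple groups of rank at least two we find the exact degree in which the formula first fails, apart from a few cases in genus two. Outside type $A$, the failure is caused by a nontautological class attached to the minimal nilpotent orbit.
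\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Harer stability and the Madsen--Weiss theorem, the cohomology of $\M_g$ is known in degrees at most $s(g):=\frac{2g-2}{3}$. Cohen, Galatius, and Kitchloo proved an analogue for surfaces carrying a flat bundle with compact structure group \cite{CGK}. Banerjee, Jackson, Larsen, Payne, and Zhong recently took up the question for complex groups \cite{BJLPZ}. For $\PGL_n$-local systems of degree $d$ prime to $n$, they expressed the cohomology of the universal character variety through the cohomology of $\M_g$ with symplectic coefficients, in degrees at most
\[
R_{g,n}=2(g-1)(n-1)+2.
\]
They deduced similar formulas for $\SL_n$ and $\GL_n$. In an appendix to that paper, Larsen and Mauri showed that the intersection cohomology does not depend on $d$ below degree $4(g-1)(n-1)-2$. Larsen has since studied the monodromy on the full cohomology of the twisted $\SL_n$-character variety \cite{Larsen}.

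Here we treat all semisimple groups and all components, and we determine how far the formula holds. Throughout, $g\geq 2$ and $G$ is a nontrivial connected semisimple group over $\CC$. For $d\in\pi_1(G)$, let
\[
\pi\colon M_B^G(\C_g,d)\longrightarrow \M_g
\]
be the family whose fiber over $[C]$ is the coarse moduli space of $G$-local systems on $C$ of topological type $d$; see \S\ref{sec:Betti}. The fibers are usually singular, so we use intersection cohomology. For $G=\PGL_n$ and $d$ prime to $n$, this is the ordinary rational cohomology studied in \cite{BJLPZ}.

We keep the grading conventions of \cite{BJLPZ}. Thus $V_g=H^1(S_g;\QQ)$ is the symplectic local system on $\M_g$, placed in degree $1$, and $V_\circ=\QQ\oplus\QQ[-2]$. If $e_1,\dots,e_r$ are the exponents of $G$, put
\[
W_G:=\bigoplus_{j=1}^r\QQ[-2e_j],\qquad
\bA_G:={\textstyle\bigwedge^\bullet}(V_g\otimes W_G)\otimes\Sym^\bullet(V_\circ\otimes W_G).
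\]
Let $h^\vee$ be the smallest dual Coxeter number of a simple factor of $G$, and set
\[
N=N_{g,G}:=4(g-1)(h^\vee-1).
\]

\begin{theorem}\label{thm:main}
For every $d\in\pi_1(G)$ and every $k<N-2$,
\begin{equation}\label{eq:main}
\IH^k\big(M_B^G(\C_g,d);\QQ\big)\;\cong\;\bigoplus_{p+q=k}H^p(\M_g;\bA_G^q).
\end{equation}
\end{theorem}

\noindent For $\PGL_n$ we have $h^\vee=n$, and the right side of \eqref{eq:main} is the expression in \cite[Theorem~1.1]{BJLPZ}. The passage from the fibers to the total space rests on the next statement, which has no restriction on the degree. It generalizes \cite[Theorem~1.2]{BJLPZ}.

\begin{theorem}\label{thm:split}
For every $d\in\pi_1(G)$ there is an isomorphism $R\pi_*\IC\cong\bigoplus_q R^q\pi_*\IC[-q]$, and the local systems $R^q\pi_*\IC$ are semisimple. In particular, the Leray--Serre spectral sequence of $\pi$ in intersection cohomology degenerates at $E_2$.
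\end{theorem}

The range in Theorem~\ref{thm:main} is the best one that is uniform in $G$ and $d$. More precisely, we find the optimal range for each simple group and each component.

\begin{theorem}\label{thm:sharp}
Let $G$ be simple of rank $r\geq2$, and let $d\in\pi_1(G)$. If $g=2$, exclude the types $A_3$ and $C_2$ with $d\neq0$. Then \eqref{eq:main} holds for all $k<T$ and fails for $k=T$, where $T$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
type of $G$ and $d$ & $T$ & left side of \eqref{eq:main} for $k=T$\\
\hline
$A_r$, \ $d=0$ & $N-2$ & smaller than the right side\\
$A_r$, \ $d\neq0$ & $N+2r-2$ & smaller than the right side\\
$C_r$, \ $d\neq0$ & $N+2r-2$ & larger than the right side\\
all other cases & $N$ & larger than the right side\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\noindent Here $B_2$ counts as $C_2$. For $\PGL_n$ with $n\geq3$ and $d\neq0$, the bound $R_{g,n}$ is thus replaced by the optimal condition $k<4(g-1)(n-1)+2n-4$. For $E_8$, the optimal condition is $k<116(g-1)$.

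We also identify the stable cohomology. Let $\M_B^{G,s}(\C_g,d)$ be the universal stack of irreducible local systems of type $d$, and let $p$ be its universal curve. The universal curve carries a $G$-bundle $\mc P$, and we write $\psi=c_1(\omega_p)$. Put $K_G:=\big(\QQ[\psi]\otimes H^*(BG;\QQ)[2]\big)_{>0}$, where $\psi$ has degree $2$.

\begin{theorem}\label{thm:stable}
For every $d\in\pi_1(G)$, the maps
\[
\Sym^\bullet(K_G)\longrightarrow H^*\big(\M_B^{G,s}(\C_g,d);\QQ\big)\longleftarrow \IH^*\big(M_B^G(\C_g,d);\QQ\big)
\]
are isomorphisms in degrees at most $s(g)$. The first is the ring homomorphism with $\psi^a\otimes c\mapsto p_!(\psi^a c(\mc P))$, and the second is restriction. In the same degrees,
\[
H^*\big(\M_B^{G,s}(\C_g,d);\ZZ\big)\cong H^*\big(\Omega_0^\infty(MTSO(2)\wedge BG_+);\ZZ\big).
\]
\end{theorem}

The argument of \cite{BJLPZ} uses Markman's generators for the cohomology of the fiber \cite{Markman}, which are specific to type $A$. We use a Fourier transform instead. It identifies the Borel--Moore homology of the stack of connections with that of a space of pairs $(E,x)$, where $E$ is a $G$-bundle and $x\in H^0(\ad E)$. The locus $x=0$ contributes the tautological classes. Sections $x$ with generic value in a nilpotent orbit $\mc O$ occur in codimension at least $(g-1)\dim\mc O$, and the minimal orbit has dimension $2h^\vee-2$. This explains the number $N$. Outside type $A$, the minimal orbit really does contribute a new class. It does so even for adjoint groups, so this class differs from the nontautological classes that come from the center \cite{CNS}.

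\begin{remark}
Several ingredients have earlier sources. The Fourier transform is a form of dimensional reduction; see \cite[\S3.7]{KS} and \cite[Appendix~A]{Davison}. Its counterpart over finite fields is used to count indecomposable bundles in \cite{DGT,JY}. The estimate for nilpotent sections in Proposition~\ref{prop:dim} is that of Beilinson and Drinfeld, from their proof that $\Bun_G$ is very good \cite[\S2.10]{BD}. Theorems~\ref{thm:split} and~\ref{thm:stable} follow the strategies of \cite[\S3 and \S5]{BJLPZ}, the second of which is credited there to Randal-Williams. The two type $A$ rows of Theorem~\ref{thm:sharp} are deduced from \cite{Markman,Mellit,DHS,KK,DHKSV} and the appendix of \cite{BJLPZ}. These results are not needed for the other statements above.
\end{remark}

\begin{remark}
We do not determine $T$ in rank one or in the excluded cases of genus two. Theorem~\ref{thm:main} still applies to them. For the cases among these that are treated in \cite[Theorem~1.1]{BJLPZ}, more is true. For $\PGL_2$ with $d=1$, formula \eqref{eq:main} holds for $k<4g-2$, because the first relation in the presentation of Hausel and Thaddeus \cite{HT} has degree $4g-2$. For $\PGL_4$ with $g=2$ and $d$ odd, it holds for $k<16$ by Proposition~\ref{prop:typeA}. So the range $R_{g,n}$ is strictly improved for all $g,n\geq2$.
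\end{remark}

\section{Universal character varieties}\label{sec:Betti}

This section fixes notation and bounds the size of the locus of reducible representations. Coefficients are rational unless stated otherwise. Intersection complexes are normalized to equal $\QQ$, in degree $0$, on the smooth locus.

\subsection{Definitions}
Write $\Pi=\pi_1(S_g)$ and $b=(g-1)\dim G$. Let $X\subset\Hom(\Pi,G)$ be the variety of representations whose associated bundle has topological type $d$. It is irreducible of dimension $2b+\dim G$ \cite{Li}. Let $M=X\sslash G$. The mapping class group acts on $M$, and we define
\[
M_B^G(\C_g,d):=\mc T_g\times_{\Mod_g}M,
\]
where $\mc T_g$ is Teichm\"uller space and the quotient is taken in the orbifold sense. The local system $R^q\pi_*\IC$ corresponds to the $\Mod_g$-module $\IH^q(M)$.

A representation in a connected reductive group is \emph{irreducible} if its image lies in no proper parabolic subgroup. The irreducible representations form a smooth open subset $X^s\subset X$. It is the preimage of an open subset $M^s\subset M$, and $\mc X^s:=[X^s/G]$ is a smooth Deligne--Mumford stack of dimension $2b$ with coarse space $M^s$; see \cite{Sikora}. The stack $\M_B^{G,s}(\C_g,d)$ is the bundle over $\M_g$ with fiber $\mc X^s$. Since $M^s$ is rationally smooth, the cosupport condition for $\IC_M$ gives
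\begin{equation}\label{eq:IH}
\IH^k(M)\cong H^k(M^s)\cong H^k(\mc X^s)\qquad\text{for }k<\codim(M\smallsetminus M^s).
\end{equation}

If $F\subset G$ is central, then $\pi_1(G)$ embeds in $\pi_1(G/F)$. The character variety $\overline M$ of $G/F$ of type $d$ is the quotient of $M$ by the finite group $\Hom(\Pi,F)$. Hence
\begin{equation}\label{eq:isogeny}
\IH^*(\overline M)=\IH^*(M)^{\Hom(\Pi,F)}.
\end{equation}

\subsection{Two invariants}
Put $m:=h^\vee-1$, so that $N=4(g-1)m$. Every nonzero nilpotent orbit in $\g$ has dimension at least $2m$. If $G$ is simple, equality holds only for the minimal orbit, which is the orbit of a highest root vector \cite{Wang}.

For a proper Levi subgroup $L\subset G$, let $z_L=\dim Z(L)$ and set
\[
\gamma_L:=(g-1)\dim(G/L)-z_L,\qquad \gamma:=\min_L\gamma_L.
\]
Passing to a Levi subgroup whose center has dimension one less lowers $\dim(G/L)$ by at least $2$. The minimum is therefore attained at a maximal Levi subgroup, and
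\begin{equation}\label{eq:gamma}
\gamma=2(g-1)u-1,\qquad u:=\min\{\dim G/P: P\subsetneq G\text{ parabolic}\}.
\end{equation}
Both $m$ and $u$ are minima over the simple factors, for which the values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $A_r$ & $B_r$, $r\geq3$ & $C_r$, $r\geq2$ & $D_r$, $r\geq4$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$m$ & $r$ & $2r-2$ & $r$ & $2r-3$ & 11 & 17 & 29 & 8 & 3\\
$u$ & $r$ & $2r-1$ & $2r-1$ & $2r-2$ & 16 & 27 & 57 & 15 & 5\\
\hline
\end{tabular}
\end{center}
Thus $u\geq m$ always, and $u>m$ for simple groups not of type $A$.

\subsection{Reducible representations}

\begin{lemma}\label{lem:reducible}
We have $\codim(X\smallsetminus X^s)\geq\gamma$ and $\codim(M\smallsetminus M^s)\geq2\gamma$.
\end{lemma}

\begin{proof}
Write $h^i$ for the dimension of $H^i(\Pi;-)$. For an irreducible representation in a Levi subgroup $L$, we have $h^0(\mf l)=h^2(\mf l)=z_L$, and so
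\begin{equation}\label{eq:h1}
h^1(\mf l)=(2g-2)\dim L+2z_L=2b-2\gamma_L.
\end{equation}
Every point of $M\smallsetminus M^s$ comes from an irreducible representation in a proper Levi subgroup $L$. The moduli space of such representations has dimension \eqref{eq:h1}. This proves the second bound.

A reducible representation is conjugate to some $\rho\colon\Pi\to P$, where $P=LU$ is a proper standard parabolic subgroup and the projection of $\rho$ to $L$ is irreducible. Let $R$ be an irreducible component of the variety of such $\rho$. By generic smoothness, $\dim(G\cdot R)$ is at most the dimension of the space of cocycles $B^1(\Pi;\g)+Z^1(\Pi;\mf p)$ at a general $\rho\in R$. Let $I_{\mf u}\subset I_{\mf p}$ be the images of $H^1(\Pi;\mf u)$ and $H^1(\Pi;\mf p)$ in $H^1(\Pi;\g)$. Then
\[
\dim(G\cdot R)\leq\dim G-h^0(\g)+\dim I_{\mf p}.
\]
The space $I_{\mf p}$ is the kernel of the map to $H^1(\Pi;\g/\mf p)$, and $\g/\mf p$ is dual to $\mf u$. By Poincar\'e duality, $I_{\mf p}$ is therefore the annihilator of $I_{\mf u}$. Moreover, $I_{\mf p}/I_{\mf u}$ is a subquotient of $H^1(\Pi;\mf l)$. Hence
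\[
\dim I_{\mf p}+\dim I_{\mf u}=h^1(\g)=2b+2h^0(\g),\qquad \dim I_{\mf p}-\dim I_{\mf u}\leq 2b-2\gamma_L.
\]
Adding these gives $\dim I_{\mf p}\leq 2b+h^0(\g)-\gamma_L$. Thus $\dim(G\cdot R)\leq\dim X-\gamma_L$.
\end{proof}

\section{Degeneration of the Leray--Serre spectral sequence}\label{sec:degeneration}

As in \cite[\S3]{BJLPZ}, we pass to Higgs bundles and use weights. To allow singular fibers, we apply the contracting $\Gm$-action over the whole base at once.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\nu\colon S\to\M_g$ be the finite \'etale cover given by level $3$ structures, so that $S$ is a smooth variety. The relative moduli space of semistable $G$-Higgs bundles over $S$ is homeomorphic, over $S$, to the relative character variety \cite[Theorem~9.11 and Lemma~9.14]{Simpson}; see also \cite{dCM}. Let $Y$ be its connected component corresponding to $d$. Intersection complexes are topological invariants, so $\nu^*R\pi_*\IC$ is the direct image of $\IC_Y$ on $S$.

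The Hitchin morphism $\chi\colon Y\to\mc H$ is projective \cite[Proposition~2.2.2]{dC}. Its target is a vector bundle $\varpi\colon\mc H\to S$, with zero section $o$. The map $\chi$ is equivariant for the scaling action on Higgs fields and a linear $\Gm$-action on $\mc H$ with positive weights. The complex of mixed Hodge modules $K=R\chi_*\IC_Y$ is thus pure of weight $0$, and its cohomology sheaves are locally constant on the $\Gm$-orbits. By the contraction lemma for conic sheaves \cite[Proposition~3.7.5]{KS}, the natural map
\[
R\varpi_*K\longrightarrow o^*K
\]
is an isomorphism. The source has weights $\geq0$ and the target has weights $\leq0$, so both are pure. A pure complex is the direct sum of its shifted perverse cohomology objects \cite[\S4.5]{Saito}. Here the cohomology sheaves are local systems on a smooth variety, so the perverse and ordinary cohomology objects agree up to a shift. They underlie polarizable variations of Hodge structure, and are semisimple by Deligne's theorem. This proves the theorem after pullback to $S$.

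Semisimplicity passes from a subgroup of finite index to the whole group. For the splitting, put $K_0=R\pi_*\IC$ and $K_1=\bigoplus_q\mc H^q(K_0)[-q]$. Choose an isomorphism $\nu^*K_1\cong\nu^*K_0$ inducing the identity on cohomology sheaves. The composite
\[
K_1\longrightarrow\nu_*\nu^*K_1\cong\nu_*\nu^*K_0\xrightarrow{\ \mathrm{trace}\ }K_0
\]
is multiplication by $\deg\nu$ on cohomology sheaves. It is therefore an isomorphism.
\end{proof}

\section{Computation of the cohomology}\label{sec:computation}

We now compute $\IH^k(M)$ in low degrees and prove Theorem~\ref{thm:main}. Fix a curve $C$ of genus $g$, with canonical bundle $\omega$.

\subsection{Tautological classes}
The ring $H^*(BG)$ is polynomial on classes $c_j$ of degrees $2e_j+2$. The K\"unneth components of the characteristic classes $c_j(\mc P)$ on $S_g\times\mc X^s$ define a ring homomorphism $\bA_G\to H^*(\mc X^s)$. It is $\Mod_g$-equivariant, because $\mc P$ extends over the universal curve. By \eqref{eq:IH}, we obtain equivariant maps
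\[
\taut^k\colon\bA_G^k\longrightarrow\IH^k(M),\qquad k<\codim(M\smallsetminus M^s).
\]

Let $\Bun_G^d$ be the stack of $G$-bundles of type $d$ on $C$. It is smooth and irreducible of dimension $b$, and has the homotopy type of the component $\Map(C,BG)_d$ \cite{AB,Teleman}. Its rational cohomology is freely generated by the corresponding K\"unneth components, so $H^*(\Bun_G^d)=\bA_G$ \cite{AB,HS}.

Let $\mc L$ be the stack of pairs $(E,\nabla)$, where $E\in\Bun_G^d$ and $\nabla$ is a connection on $E$. It is of finite type, and the Riemann--Hilbert correspondence identifies its analytification with that of $[X/G]$ \cite[\S9]{Simpson}. We regard $\mc X^s$ as an open part of $\mc L$. Then $\taut^k$ is the pullback along the forgetful map $\mc X^s\to\Bun_G^d$.

Choose an open substack $\mc U\subset\Bun_G^d$ of finite type that contains the image of $\mc L$. We take $\mc U$ so large that it has the same integral cohomology as $\Bun_G^d$ in all degrees under consideration.

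The stacks over $\mc U$ that appear below have the form $[Y/H]$, with $Y$ a variety and $H$ a connected linear group. We also allow invariant locally closed semialgebraic subsets of $Y$. Their Borel--Moore homology is equivariant homology \cite[\S2.8]{EG}, indexed so that $\BM_{2a-k}=H^k$ for a smooth stack of dimension $a$. It is computed on finite-dimensional approximations. In particular, it has the usual localization sequences and Thom isomorphisms, and it vanishes above the real dimension.

\subsection{A Fourier transform}
Let $\mc I$ be the stack of pairs $(E,x)$ with $E\in\mc U$ and $x\in H^0(C,\ad E)$. The Atiyah class $\at(E)\in H^1(C,\ad E\otimes\omega)$ is the obstruction to the existence of a connection on $E$. Using Serre duality and the Killing form, define
\[
f(E,x):=\langle x,\at(E)\rangle,\qquad \mc I^-:=\{\re f\leq0\}\subset\mc I.
\]

\begin{prop}\label{prop:fourier}
There is an isomorphism of $H^*(\mc U;\ZZ)$-modules
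\[
\BM_{4b-*}(\mc L;\ZZ)\cong\BM_{2b-*}(\mc I^-;\ZZ).
\]
\end{prop}

\begin{proof}
Choose an effective divisor $D$ with $H^1(\ad E\otimes\omega(D))=0$ for all $E\in\mc U$. Let $\mc W\to\mc U$ be the vector bundle with fibers $H^0(\ad E\otimes\omega(D)|_D)$, and let $w$ be its rank. Let $\mc A\to\mc U$ be the stack of connections with poles bounded by $D$. It is an affine bundle modeled on the spaces $H^0(\ad E\otimes\omega(D))$, so its rank is $b+w$.

Taking the polar part of a connection gives a fiberwise affine map $\sigma\colon\mc A\to\mc W$ with zero locus $\mc L$. Its linear part is the first map in the exact sequence
\[
H^0(\ad E\otimes\omega(D))\longrightarrow\mc W_E\longrightarrow H^1(\ad E\otimes\omega)\longrightarrow0.
\]
With the appropriate sign convention, the second map sends every $\sigma(\nabla)$ to $\at(E)$. Dualizing, we identify $\mc I$ with the locus of $x\in\mc W^*$ for which $\nabla\mapsto\langle x,\sigma(\nabla)\rangle$ is constant on the fiber of $\mc A$. The constant value is $f(E,x)$.

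Now consider the closed subset
\[
\mc Z:=\{(\nabla,x)\in\mc A\times_{\mc U}\mc W^*:\re\langle x,\sigma(\nabla)\rangle\leq0\}.
\]
It contains the closed subsets $\mc Z_1=\mc L\times_{\mc U}\mc W^*$ and $\mc Z_2=\mc A\times_{\mc U}\mc I^-$. The projections
\[
\mc Z\smallsetminus\mc Z_1\longrightarrow\mc A\smallsetminus\mc L,\qquad \mc Z\smallsetminus\mc Z_2\longrightarrow\mc W^*\smallsetminus\mc I
\]
are bundles of closed half-spaces. A closed half-space has no compactly supported cohomology, so both complements have vanishing Borel--Moore homology. The Thom isomorphisms now give
\[
\BM_j(\mc L)\cong\BM_{j+2w}(\mc Z_1)\cong\BM_{j+2w}(\mc Z)\cong\BM_{j+2w}(\mc Z_2)\cong\BM_{j-2b}(\mc I^-).
\]
Each of these maps is linear over $H^*(\mc U;\ZZ)$.
\end{proof}

\subsection{Bundles with an infinitesimal automorphism}\label{subsec:nilpotent}
We recall some facts about nilpotent orbits \cite{CM}. Let $\mc O$ be the orbit of a nilpotent element $e$. An $\mf{sl}_2$-triple containing $e$ defines a grading $\g=\bigoplus\g_i$ and a parabolic subgroup $P$ with $\mf p=\g_{\geq0}$. The orbit $P\cdot e$ is open in $\g_{\geq2}$, and the proper map $G\times^P\g_{\geq2}\to\overline{\mc O}$ is an isomorphism over $\mc O$. Also, $\ad e\colon\g_{-1}\to\g_1$ is bijective, and $\dim\g_0+\dim\g_1=\dim G-\dim\mc O$.

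Let $\mc Y_{\mc O}$ be the stack of pairs $(F,x)$, where $F$ is a $P$-bundle on $C$ and $x$ is a section of the associated bundle $F(\g_{\geq2})$ that generically lies in $P\cdot e$. A section of $\ad E$ that generically lies in $\mc O$ determines a reduction of $E$ to $P$ on an open subset of $C$. This reduction extends uniquely over $C$. Hence the groupoid of $\CC$-points of $\mc Y_{\mc O}$ is equivalent to the groupoid of pairs $(E,x)$ with $x$ generically in $\mc O$.

\begin{prop}\label{prop:dim}
\leavevmode
\begin{enumerate}
\item The stack $\mc Y_{\mc O}$ is smooth. Its dimension at $(F,x)$ is
\[
(g-1)(\dim G-\dim\mc O)-\deg F(\g_1),
\]
and $\deg F(\g_1)\geq0$. This holds for any connected reductive group.
\item The locus in $\mc I$ where $x$ is not nilpotent has dimension at most $b-\gamma$.
\end{enumerate}
In particular, $\dim(\mc I\smallsetminus\mc U)\leq b-\big(2(g-1)m-1\big)$, where $\mc U\subset\mc I$ is the zero section.
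\end{prop}

\begin{proof}
(1) Deformations of $(F,x)$ are governed by the complex $\ad x\colon F(\mf p)\to F(\g_{\geq2})$, in degrees $0$ and $1$. This map is generically surjective, so its cokernel is torsion and the obstruction group $\mathbb H^2$ vanishes. Thus $\mc Y_{\mc O}$ is smooth of dimension
\[
\chi(F(\g_{\geq2}))-\chi(F(\mf p))=(g-1)(\dim\g_0+\dim\g_1)-\deg F(\g_0)-\deg F(\g_1).
\]
Here $F(\g_i)$ denotes the bundle associated with $\g_{\geq i}/\g_{>i}$. The bundles $F(\g_i)$ and $F(\g_{-i})$ are dual, so $\deg F(\g_0)=0$. The map $\ad x\colon F(\g_{-1})\to F(\g_1)$ is generically an isomorphism, so $\deg F(\g_1)\geq-\deg F(\g_1)$.

(2) The invariant polynomials of $x$ are constant on $C$. Hence the semisimple parts of the values of $x$ are all conjugate to one element $s\neq0$. They form a regular section $x_s$, because $\ad x_s$ is a polynomial in $\ad x$ with constant coefficients. This section reduces $E$ to a bundle $E_L$ for the proper Levi subgroup $L=Z_G(s)$, and $x-x_s$ is a nilpotent section of $\ad E_L$. By (1), the stack $\mc N_L$ of $L$-bundles with a nilpotent section has dimension at most $(g-1)\dim L$.

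The locus in question is therefore covered by the images of the stacks $\operatorname{Lie}Z(L)\times\mc N_L$. These have dimension at most $z_L+(g-1)\dim L=b-\gamma_L$. The maps are representable, so they do not increase dimension. The sources have countably many pieces of finite type, and over $\CC$ a countable cover by constructible sets suffices to bound the dimension.

The last assertion follows from (1), (2), \eqref{eq:gamma}, and the inequalities $\dim\mc O\geq2m$ and $u\geq m$.
\end{proof}

\subsection{Restriction to irreducible representations}

\begin{lemma}\label{lem:restrict}
The restriction map $\BM_{4b-k}(\mc L)\to H^k(\mc X^s)$ is an isomorphism for $k<2\gamma-1$ with integer coefficients, and for $k<2\gamma$ with rational coefficients.
\end{lemma}

\begin{proof}
Put $Z=X\smallsetminus X^s$. In the localization sequence
\[
\BM_{4b-k}([Z/G])\longrightarrow\BM_{4b-k}(\mc L)\longrightarrow H^k(\mc X^s)\xrightarrow{\ \partial\ }\BM_{4b-k-1}([Z/G]),
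\]
the stack $[Z/G]$ has dimension at most $2b-\gamma$, by Lemma~\ref{lem:reducible}. So it remains only to show that $\partial=0$ rationally when $k=2\gamma-1$.

In this degree, the target of $\partial$ has a basis given by the components of $Z$ of codimension $\gamma$ in $X$. The coefficients can be computed nonequivariantly. By \eqref{eq:IH} and Lemma~\ref{lem:reducible}, the source is $\IH^k(M)$. Let $q\colon X\to M$ be the quotient map, and let $j\colon X^s\to X$ and $i\colon Z\to X$ be the inclusions. Put $a=\dim X$. Since $q^*\IC_M$ is constant on $X^s$, there are morphisms of complexes of mixed Hodge modules
\[
q^*\IC_M\longrightarrow Rj_*\QQ_{X^s}\longrightarrow i_*\mathbb D_Z(-a)[1-2a],
\]
where $\mathbb D_Z$ is the dualizing complex. Their composite induces $\partial$.

Let $z$ be a general point of a component of $Z$ of codimension $\gamma$. Near $z$, the last complex is $\QQ_Z(-\gamma)[1-2\gamma]$. The coefficient of this component in $\partial$ therefore factors through a morphism of mixed Hodge structures
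\[
\mc H^{2\gamma-1}(\IC_M)_{q(z)}\longrightarrow\QQ(-\gamma).
\]
The source has weights at most $2\gamma-1$, since $\IC_M$ is pure of weight $0$. The target has weight $2\gamma$. So this morphism is zero.
\end{proof}

\subsection{The Leray calculation}

\begin{prop}\label{prop:fiber}
Suppose that $1\leq c\leq\gamma$ and $\dim(\mc I\smallsetminus\mc U)\leq b-c$.
\begin{enumerate}
\item The pullback $H^k(\Bun_G^d;\ZZ)\to H^k(\mc X^s;\ZZ)$ is an isomorphism for $k<2c-1$.
\item The map $\taut^k$ is an isomorphism for $k<2c$.
\item If $c<\gamma$, then $\taut^{2c}$ is injective, and its cokernel is isomorphic to the image of
\[
\BM_{2b-2c}(\mc I^-)\longrightarrow\BM_{2b-2c}(\mc I^-\smallsetminus\mc U).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The zero section $\mc U$ is closed in $\mc I^-$, and it is smooth of dimension $b$. By Proposition~\ref{prop:fourier}, its localization sequence takes the form
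\[
\BM_{2b-k+1}(\mc I^-\smallsetminus\mc U)\longrightarrow H^k(\mc U)\xrightarrow{\ \tau\ }\BM_{4b-k}(\mc L)\longrightarrow\BM_{2b-k}(\mc I^-\smallsetminus\mc U).
\]
The real dimension of $\mc I^-\smallsetminus\mc U$ is at most $2b-2c$. Hence, with integer coefficients, $\tau$ is an isomorphism for $k<2c$ and is injective for $k=2c$.

Compose $\tau$ with the restriction map of Lemma~\ref{lem:restrict}. The result is an $H^*(\mc U;\ZZ)$-linear map $H^*(\mc U;\ZZ)\to H^*(\mc X^s;\ZZ)$ that is an isomorphism in degree $0$. It sends $1$ to $\pm1$, so it equals the pullback up to sign. All three claims now follow from Lemma~\ref{lem:restrict}, Lemma~\ref{lem:reducible}, and \eqref{eq:IH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dim} and \eqref{eq:gamma}, we may take $c=2(g-1)m-1$ in Proposition~\ref{prop:fiber}. Then $2c=N-2$, so $R^q\pi_*\IC\cong\bA_G^q$ for all $q<N-2$. Theorem~\ref{thm:split} gives
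\[
\IH^k\big(M_B^G(\C_g,d)\big)\cong\bigoplus_{p+q=k}H^p(\M_g;R^q\pi_*\IC),
\]
and the theorem follows.
\end{proof}

\section{The stable cohomology ring}\label{sec:ring}

We deduce Theorem~\ref{thm:stable} by comparison with the space $\mc S_g(BG)_d$ of genus $g$ surfaces with a map to $BG$ of type $d$, following \cite[\S5]{BJLPZ}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The bundle $\mc P$ defines a map $\Phi\colon\M_B^{G,s}(\C_g,d)\to\mc S_g(BG)_d$ over $\M_g$. On fibers, it is the map $\mc X^s\to\Bun_G^d\simeq\Map(C,BG)_d$. By Proposition~\ref{prop:fiber}(1), this induces an isomorphism on integral cohomology in degrees less than $N-3$. The direct images on $\M_g$ therefore have isomorphic truncations in these degrees, and $\Phi^*$ is an isomorphism in the same range.

The same truncation argument, applied to \eqref{eq:IH}, shows that the restriction map from intersection cohomology is an isomorphism in degrees less than $N-2$. Note that $s(g)<4(g-1)-3\leq N-3$.

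Since $BG$ is simply connected, the scanning map
\[
\mc S_g(BG)_d\longrightarrow\Omega_0^\infty(MTSO(2)\wedge BG_+)
\]
is an integral homology isomorphism in degrees at most $s(g)$. This is the theorem of Cohen and Madsen \cite{CoM1,CoM2}, with the range of \cite{Boldsen,RW}. The rational cohomology of the target is $\Sym^\bullet(K_G)$, and the generators pull back to the stated fiber integrals \cite[\S5.2]{BJLPZ}.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

In this section $G$ is simple of rank $r\geq2$. We find the first degree in which $\IH^*(M)$ differs from $\bA_G$, and then prove Theorem~\ref{thm:sharp}.

\subsection{The class of the minimal nilpotent orbit}

\begin{prop}\label{prop:nonA}
Suppose that $G$ is not of type $A$. Put $\delta_0=1$ if $G$ has type $C$ and $d\neq0$, and put $\delta_0=0$ otherwise. Assume that $(g,r,\delta_0)\neq(2,2,1)$, and set
\[
c=2(g-1)m+(m-1)\delta_0.
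\]
Then $\taut^k$ is an isomorphism for $k<2c$ and is injective for $k=2c$. If $G$ is adjoint, the cokernel of $\taut^{2c}$ is the trivial one-dimensional representation of $\Mod_g$.
\end{prop}

\begin{proof}
\emph{Step 1: the minimal orbit.} Let $\theta$ be the highest root, and use the notation of \S\ref{subsec:nilpotent} for the minimal orbit. Then $\g_{\geq2}=\g_\theta$ is a line, $\dim\g_1=2m-2$, and the bracket $\g_1\times\g_1\to\g_\theta$ is a perfect pairing. Hence
\[
\deg F(\g_1)=(m-1)\delta,\qquad\text{where }\delta:=\deg F(\g_\theta).
\]
Since $x$ is a nonzero section of $F(\g_\theta)$, we have $\delta\geq0$.

Outside type $A$, the parabolic subgroup $P$ is maximal. It corresponds to the unique simple root $\alpha$ with $\langle\theta,\alpha^\vee\rangle\neq0$. This number is $2$ in type $C$ and is $1$ otherwise. The kernel of the surjection $\pi_1(P)\to\pi_1(G)$ is generated by $\alpha^\vee$. So the topological type of a $P$-bundle inducing type $d$ is determined by $\delta$. Outside type $C$, all integers $\delta$ occur. In type $C$, the even integers occur if $d=0$, and the odd ones if $d\neq0$.

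Thus $\delta_0$ is the least possible nonnegative value of $\delta$. Let $\mc Y$ be the part of $\mc Y_{\mc O}$ of type $d$ with $\delta=\delta_0$. By Proposition~\ref{prop:dim}(1), it is smooth of pure dimension $b-c$. Since $m\geq2$, the parts with $\delta>\delta_0$ have smaller dimension.

\smallskip
\emph{Step 2: the other loci are smaller.} We claim that $\gamma>c$, and that $(g-1)\dim\mc O'>c$ for every nonzero nonminimal nilpotent orbit $\mc O'$. If $\delta_0=0$, this follows from $u\geq m+1$ and $\dim\mc O'\geq2m+2$. If $\delta_0=1$, then $m=r$ and $u=2r-1$, so
\[
\gamma-c=(2g-3)(r-1)-1>0.
\]
In this case the closure of $\mc O'$ contains the orbit with partition $(2,2,1^{2r-4})$, which has dimension $4r-2$. We have $(g-1)(4r-2)-c=(2g-3)(r-1)>0$. This proves the claim.

By Proposition~\ref{prop:dim}, the complement of the image of $\mc Y$ in $\mc I\smallsetminus\mc U$ has dimension less than $b-c$. So Proposition~\ref{prop:fiber} applies with this value of $c$, and gives the first assertion.

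\smallskip
\emph{Step 3: irreducibility.} Now let $G$ be adjoint. Then there is a cocharacter $\lambda$ of a maximal torus with $\langle\theta,\lambda\rangle=1$. The map $\mc Y\to\Sym^{\delta_0}C$ taking $(F,x)$ to the divisor of $x$ is smooth, because $H^1(F(\mf p))\to H^1(\mc O_C)$ is surjective. Its fiber over $D$ classifies $P$-bundles $F$ of a fixed topological type, together with an isomorphism $F(\g_\theta)\cong\mc O_C(D)$.

Fix a $C^\infty$-bundle $F_0$ of this type that is induced from the maximal torus, and a $C^\infty$-isomorphism $F_0(\g_\theta)\cong\mc O_C(D)$. Every $C^\infty$-automorphism of $F_0(\g_\theta)$ lifts to $F_0$ by means of $\lambda$. So every point of the fiber is given by a holomorphic structure on $F_0$ for which the fixed isomorphism is holomorphic. Such structures form a nonempty affine space. The fibers are therefore nonempty and connected, and the smooth stack $\mc Y$ is irreducible.

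\smallskip
\emph{Step 4: the new class.} Enlarge $\mc U$ so that it meets the image of $\mc Y$. Let $\overline{\mc Y}$ be the closure in $\mc I$ of the part of $\mc Y$ over $\mc U$. It is irreducible of dimension $b-c$.

If $E$ is induced from a $P$-bundle $F$, then $\at(E)$ comes from $H^1(F(\mf p)\otimes\omega)$. Since $\g_\theta$ is orthogonal to $\mf p$, the function $f$ vanishes on $\overline{\mc Y}$. Hence $\overline{\mc Y}\subset\mc I^-$. By Step 2, the group $\BM_{2b-2c}(\mc I^-\smallsetminus\mc U)$ is one-dimensional, spanned by the fundamental class of $\overline{\mc Y}\smallsetminus\mc U$. This class is the restriction of $[\overline{\mc Y}]\in\BM_{2b-2c}(\mc I^-)$. By Proposition~\ref{prop:fiber}(3), the cokernel of $\taut^{2c}$ is one-dimensional.

\smallskip
\emph{Step 5: monodromy.} We may choose $\mc U$, and the divisor in the proof of Proposition~\ref{prop:fourier}, to be invariant under the finite group $\operatorname{Aut}(C)$. All of the maps above are then equivariant, and $\operatorname{Aut}(C)$ fixes $[\overline{\mc Y}]$. So it acts trivially on the cokernel. This holds for every curve $C$. The group $\Mod_g$ is generated by elements of finite order \cite{Maclachlan}, and each of these is realized by an automorphism of some curve. Hence $\Mod_g$ acts trivially on the cokernel.
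\end{proof}

\subsection{Type $A$}
Let $G=\PGL_n$ with $n\geq3$, and put $T_n:=4(g-1)(n-1)+2n-4$. We first read off the low Betti numbers in the coprime case from Mellit's formula.

\begin{lemma}\label{lem:mellit}
Let $d$ be prime to $n$. Then $\dim H^k(M)=\dim\bA_G^k$ for $k<T_n$. If $(g,n)\neq(2,4)$, then $\dim H^{T_n}(M)=\dim\bA_G^{T_n}-1$.
\end{lemma}

\begin{proof}
For $a,l\geq0$, define elements of $\QQ(z)[[t]]$ by
\[
\phi_{a,l}=\frac{(1-z^{a+1}t^{2l+1})^g(1-z^at^{2l+1})^g}{(1-z^{a+1}t^{2l})(1-z^at^{2l+2})}.
\]
For a partition $\mu$ with column lengths $\mu_i'$, put
\[
\Omega_\mu=t^{-2(g-1)\sum_i(\mu_i')^2}\prod_{\square\in\mu}\phi_{a(\square),l(\square)},
\]
where $a(\square)$ and $l(\square)$ are the arm and leg lengths. Let $\Lambda_n$ be the coefficient of $y^n$ in the plethystic logarithm $\Log\sum_\mu\Omega_\mu y^{|\mu|}$. Take $q=t^{-2}$ and $\alpha_i=t^{-1}$ in \cite[Theorem~1.1]{Mellit}, apply Poincar\'e duality, and divide by the factor $(1-t)^{2g}$ that comes from the Jacobian. This gives
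\begin{equation}\label{eq:mellit}
\sum_k\dim H^k(M)\,(-t)^k=\Big(t^{2(g-1)n^2}\Lambda_n/\phi_{0,0}\Big)\Big|_{z=1},
\end{equation}
where each coefficient of the series in parentheses is regular at $z=1$.

The terms of $\Lambda_n$ are products of Adams operations applied to the $\Omega_\mu$. The column lengths in such a term, counted with multiplicity, form a partition $(n_i)$ of $n$. The term contributes to the series in parentheses in order at least $2(g-1)(n^2-\sum n_i^2)$.

The partition $(n)$ contributes $\prod_{l=1}^{n-1}\phi_{0,l}$. At $z=1$, this is $\sum_k\dim\bA_G^k\,(-t)^k$. The partition $(n-1,1)$ comes from $\Omega_{(2,1^{n-2})}-\Omega_{(1^{n-1})}\Omega_{(1)}$, and contributes
\[
t^{4(g-1)(n-1)}\,(\phi_{1,n-2}-\phi_{0,n-2})\prod_{l=0}^{n-3}\phi_{0,l}.
\]
The difference here is $(z^2-z)t^{2n-4}+O(t^{2n-3})$, and the product is $(1-z)^{-1}+O(t)$. So this contribution is $-z\,t^{T_n}+O(t^{T_n+1})$.

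All other partitions contribute in order at least $8(g-1)(n-2)$ if $n\geq4$, and at least $12(g-1)$ if $n=3$. These numbers exceed $T_n$, except that equality holds for $(g,n)=(2,4)$. Since $T_n$ is even, the lemma follows.
\end{proof}

For other values of $d$, we use three results about Higgs bundles. Let $\mf H$ be the stack of semistable Higgs bundles of rank $n$ and degree $d$ on $C$. Let $H$ be its moduli space, and let $\mf H^s$ and $H^s$ be the stable loci. We index $\BM_*(\mf H)$ cohomologically, with the fundamental class in degree $0$. We shift the BPS sheaf $\mc B$ on $H$ so that it equals $\QQ$ on $H^s$.
\begin{enumerate}
\item[(a)] The complex $\mc B$ is a direct sum $\IC_H\oplus K'$. The direct image on $H$ of the shifted dualizing complex of $\mf H$ is a direct sum $(\IC_H\otimes H^*(B\Gm))\oplus K''$. Here $K'[\dim H]$ and $K''[\dim H]$ lie in nonnegative perverse degrees and are supported on $H\smallsetminus H^s$ \cite{DHS}.
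\item[(b)] The Betti numbers of $H^*(H;\mc B)$ do not depend on $d$ \cite{KK}.
\item[(c)] The subspace of $\BM_*(\mf H)$ obtained by capping tautological classes with the fundamental class has the same graded dimension as $H^*(H;\mc B)\otimes H^*(B\Gm)$ \cite[Theorems~1.5(b) and~1.6, and \S8]{DHKSV}.
\end{enumerate}

\begin{prop}\label{prop:typeA}
Let $d\neq0$ in $\ZZ/n\ZZ$, and assume that $(g,n)\neq(2,4)$. Then $\taut^k$ is defined and surjective for $k\leq T_n$, and is injective for $k<T_n$. The kernel of $\taut^{T_n}$ is the trivial one-dimensional representation of $\Mod_g$. If $(g,n)=(2,4)$ and $d$ is odd, then $\taut^k$ is still an isomorphism for $k<T_n$.
\end{prop}

\begin{proof}
It suffices to show that, for $k\leq T_n$, the map $\taut^k$ is defined and surjective and $\dim\IH^k(M)$ is the same as in the coprime case. Indeed, Lemma~\ref{lem:mellit} then gives the dimension of the kernel. A one-dimensional $\Mod_g$-submodule of $\bA_G$ is trivial, because $\Sp_{2g}(\ZZ)$ is Zariski dense in $\Sp_{2g}$. If $d$ is prime to $n$, then $M=M^s$, and surjectivity is Markman's theorem \cite{Markman}; see \cite[\S4.1]{BJLPZ}.

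Suppose that $1<\gcd(n,d)<n$, so that $n=4$ or $n\geq6$. Every summand of a polystable Higgs bundle of rank $n$ and degree $d$ then has rank at least $2$. Splittings into ranks $n_1$ and $n_2$ occur in codimension $4(g-1)n_1n_2-2$. Therefore
\[
\codim(M\smallsetminus M^s)=\codim(H\smallsetminus H^s)\geq8(g-1)(n-2)-2>T_n,
\]
where the last inequality uses $(g,n)\neq(2,4)$. In particular, $\taut^k$ is defined for $k\leq T_n$, and $K'$ and $K''$ have no cohomology in these degrees. By (a), in degrees at most $T_n$ we have
\[
H^*(H;\mc B)=\IH^*(H)=H^*(H^s),\qquad \BM_*(\mf H)=H^*(\mf H^s)=H^*(H^s)\otimes H^*(B\Gm).
\]
Recall that $\IH^*(H)\cong H^*(\Jac C)\otimes\IH^*(M)$ for every $d$ \cite[Appendix]{BJLPZ}. So (b) gives the assertion about Betti numbers, and (c) shows that $H^k(\mf H^s)$ consists of tautological classes for $k\leq T_n$.

Finally, the nonabelian Hodge correspondence identifies $M^s$ with the space of stable $\PGL_n$-Higgs bundles of degree $d$. Both are quotients of the space of irreducible solutions of Hitchin's equations, so this identification respects the tautological classes. Let $\check{\mf H}^s$ be the stack of stable traceless Higgs bundles with fixed determinant. Its coarse space has $M^s$ as a finite quotient, so the composite
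\[
H^k(M^s)\longrightarrow H^k(\mf H^s)\longrightarrow H^k(\check{\mf H}^s)
\]
is injective. On $C\times\check{\mf H}^s$, the first Chern class of the universal bundle is pulled back from $C$. Hence the tautological classes of $\mf H^s$ restrict to polynomials in the tautological classes of the projectivized bundle. It follows that $\taut^k$ is surjective for $k\leq T_n$.
\end{proof}

\subsection{The total space}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose we know that $\IH^q(M)\cong\bA_G^q$ as $\Mod_g$-modules for all $q<T$. By Theorem~\ref{thm:split}, formula \eqref{eq:main} then holds for $k<T$. For $k=T$, the dimension of its left side minus that of its right side is
\begin{equation}\label{eq:defect}
\dim\IH^T(M)^{\Mod_g}-\dim(\bA_G^T)^{\Mod_g}.
\end{equation}

If $G$ is not of type $A$, then Proposition~\ref{prop:nonA} applies, and $2c=T$. For adjoint $G$, the difference \eqref{eq:defect} equals $1$, because $\IH^T(M)$ is semisimple by Theorem~\ref{thm:split}. For other $G$ it is at least $1$, by \eqref{eq:isogeny}.

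Let $G=\PGL_n$, with $n=r+1$. If $d\neq0$, then $T=T_n$, and \eqref{eq:defect} equals $-1$ by Proposition~\ref{prop:typeA} and the semisimplicity of $\bA_G^T$. If $d=0$, then Theorem~\ref{thm:main} gives \eqref{eq:main} for $k<N-2$. Larsen and Mauri prove that, for $n\geq3$,
\[
\dim\IH^{N-2}\big(M_B^{\PGL_n}(\C_g,0)\big)<\dim H^{N-2}\big(M_B^{\PGL_n}(\C_g,1)\big);
\]
see the last proposition of \cite[Appendix]{BJLPZ} and its proof. By Proposition~\ref{prop:typeA}, the group on the right is given by \eqref{eq:main}, since $N-2<T_n$. So the formula fails for $d=0$ in degree $N-2$.

It remains to treat $G=\SL_n/F$ with $F\subset\mu_n$. Here $M$ is the quotient by $\Hom(\Pi,F)$ of the twisted $\SL_n$-character variety of degree $d$. Larsen and Mauri also prove that $\Hom(\Pi,\mu_n)$ acts trivially on the intersection cohomology of that variety in degrees less than
\[
\rho_{g,n}=2n^2(1-p_n^{-1})(g-1),
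\]
where $p_n$ is the least prime factor of $n$ \cite[Appendix]{BJLPZ}. In these degrees, $\IH^*(M)$ is thus the same as for $\PGL_n$, so it suffices to check that $\rho_{g,n}>T$. For $n=3$, we have $\rho_{g,3}=12(g-1)>T_3$. For $n\geq4$, we have $\rho_{g,n}\geq n^2(g-1)>N-2$, and
\[
n^2(g-1)-T_n=(n-2)\big((g-1)(n-2)-2\big).
\]
This is positive unless $(g,n)=(2,4)$, which is excluded when $d\neq0$.
\end{proof}

\begin{thebibliography}{DHKSV}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[BJLPZ]{BJLPZ} I.~Banerjee, F.~Jackson, A.~Larsen, S.~Payne, and X.~Zhong, \emph{Stable cohomology of universal character varieties}, with an appendix by A.~Larsen and M.~Mauri, arXiv:2512.13879.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

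\bibitem[Bol]{Boldsen} S.~Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012).

\bibitem[CNS]{CNS} E.~Cliff, T.~Nevins, and S.~Shen, \emph{On the Kirwan map for moduli of Higgs bundles}, arXiv:1808.10311.

\bibitem[CGK]{CGK} R.~Cohen, S.~Galatius, and N.~Kitchloo, \emph{Universal moduli spaces of surfaces with flat bundles and cobordism theory}, Adv. Math. \textbf{221} (2009).

\bibitem[CoM1]{CoM1} R.~Cohen and I.~Madsen, \emph{Surfaces in a background space and the homology of mapping class groups}, Proc. Sympos. Pure Math. \textbf{80}, Part 1 (2009).

\bibitem[CoM2]{CoM2} R.~Cohen and I.~Madsen, \emph{Stability for closed surfaces in a background space}, Homology Homotopy Appl. \textbf{13} (2011).

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

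\bibitem[Dav]{Davison} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017).

\bibitem[DHKSV]{DHKSV} B.~Davison, L.~Hennecart, T.~Kinjo, O.~Schiffmann, and E.~Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[DHS]{DHS} B.~Davison, L.~Hennecart, and S.~Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.

\bibitem[dC]{dC} M.~A. de~Cataldo, \emph{Compactification of Dolbeault moduli spaces}, arXiv:1812.07086.

\bibitem[dCM]{dCM} M.~A. de~Cataldo and D.~Maulik, \emph{The perverse filtration for the Hitchin fibration is locally constant}, arXiv:1808.02235.

\bibitem[DGT]{DGT} G.~Dobrovolska, V.~Ginzburg, and R.~Travkin, \emph{Moduli spaces, indecomposable objects and potentials over a finite field}, arXiv:1612.01733.

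\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[HT]{HT} T.~Hausel and M.~Thaddeus, \emph{Relations in the cohomology ring of the moduli space of rank 2 Higgs bundles}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[HS]{HS} J.~Heinloth and A.~Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. \textbf{15} (2010).

\bibitem[JY]{JY} K.~Jakob and Z.~Yun, \emph{Counting absolutely indecomposable $G$-bundles}, arXiv:2412.19116.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KK]{KK} T.~Kinjo and N.~Koseki, \emph{Cohomological $\chi$-independence for Higgs bundles and Gopakumar--Vafa invariants}, arXiv:2112.10053.

\bibitem[Lar]{Larsen} A.~Larsen, \emph{Mapping class group action on the cohomology of the $\SL_n$ character variety}, arXiv:2603.12484.

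\bibitem[Li]{Li} J.~Li, \emph{The space of surface group representations}, Manuscripta Math. \textbf{78} (1993).

\bibitem[Mac]{Maclachlan} C.~Maclachlan, \emph{Modulus space is simply-connected}, Proc. Amer. Math. Soc. \textbf{29} (1971).

\bibitem[Mar]{Markman} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem[Mel]{Mellit} A.~Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. \textbf{221} (2020); arXiv:1707.04214.

\bibitem[RW]{RW} O.~Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Sai]{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Sik]{Sikora} A.~Sikora, \emph{Character varieties}, Trans. Amer. Math. Soc. \textbf{364} (2012).

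\bibitem[Sim]{Simpson} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994).

\bibitem[Tel]{Teleman} C.~Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998).

\bibitem[Wan]{Wang} W.~Wang, \emph{Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. \textbf{127} (1999).

\end{thebibliography}
\end{document}
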